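\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ad}{ad}
\title{Types and orbits in virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andr\'e proved that, in a finitely generated virtually free group, the tuples of a given first-order type fall into a bounded number of orbits under the automorphism group. We show that one orbit does not suffice in general: every positive integer is the optimal bound for some non-elementary virtually free group. We then determine, in all virtually free groups, exactly when two tuples have the same $\forall\exists$-type, and we deduce an explicit bound on the number of orbits. We also decide which free products of finite and finite-by-cyclic groups are homogeneous.
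\end{abstract}

\maketitle

\section{Introduction}

Two finite tuples of a group $G$ have the same \emph{type} if they satisfy the same first-order formulas in $G$. This is the case when they lie in the same orbit of $\Aut(G)$. To measure the failure of the converse, let $\nu(G)$ be the supremum, over all finite tuples $u$, of the number of $\Aut(G)$-orbits of tuples with the same type as $u$. The group is \emph{homogeneous} if $\nu(G)=1$, and \emph{uniformly almost-homogeneous} if $\nu(G)<\infty$. Using only $\forall\exists$-formulas, one obtains a number $\nu_{\forall\exists}(G)\geq \nu(G)$.

Free groups are homogeneous, by Nies \cite{Nie03} in rank two, and by Perin--Sklinos \cite{PS12} and Ould Houcine \cite{OH11} in general. Andr\'e \cite{And18} proved that $\nu_{\forall\exists}(G)$ is finite for every virtually free group $G$. (All virtually free groups in this paper are finitely generated.) He left open whether these groups are homogeneous. In \cite{And21} he proved that the co-Hopfian ones are, and recorded the conjecture that some others are not. The evidence so far concerns formulas of bounded complexity; the strongest result is due to Andr\'e and Paolini \cite{AP25}, who give a virtually free group that is not $\exists\forall\exists$-homogeneous. Since quantifier elimination is not known for virtually free groups, this does not settle the question. We prove the conjecture in the following sharp form.

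\begin{te}\label{values}
For every integer $n\geq 1$, there is a non-elementary virtually free group $G$ with $\nu(G)=n$. In particular, virtually free groups are not homogeneous in general, and no constant bounds $\nu$ on this class.
\end{te}

\begin{rque}
One can take $G=(\mathbb{F}_{3^n}\rtimes\Z)\ast\Z/2\Z$, where $\Z$ acts on the finite field by multiplication by a primitive element. Another non-homogeneous group is $(\Z/2\Z\times \F_2)\ast(\Z/2\Z\times \F_3)$, where $\F_k$ is free of rank $k$; see Section \ref{example}.
\end{rque}

\subsection*{$\forall\exists$-types}
The proof in \cite{And18} rests on a necessary condition for two tuples to have the same type. We complete it to a necessary and sufficient condition for equality of $\forall\exists$-types.

Let $C$ be a finite subgroup of a virtually free group $G$. We call $C$ \emph{thin} if its normalizer $N_G(C)$ is finite. We call it \emph{large} if $N_G(C)$ is not virtually cyclic and every finite subgroup of $G$ normalized by $N_G(C)$ is contained in $C$. The second notion is the one behind the legal large extensions of \cite{And19a}.

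\begin{de}
A homomorphism $\phi:G\to G'$ between virtually free groups is a \emph{fusion equivalence} if
\begin{enumerate}
\item for every finite group $Q$, it induces a bijection $\Hom(Q,G)/G\to\Hom(Q,G')/G'$ between sets of conjugacy classes of homomorphisms;
\item a finite subgroup $C\leq G$ is thin (respectively large) if and only if $\phi(C)$ is.
\end{enumerate}
\end{de}

A fusion equivalence is injective on finite subgroups, but need not be injective. The \emph{factor} of a tuple $u$ is the subgroup $\langle u\rangle$ if the latter is finite, and otherwise the one-ended factor of $G$ relative to $\langle u\rangle$ (see \S\ref{factors}).

\begin{te}\label{types}
Let $u$ and $u'$ be finite tuples of the same length in virtually free groups $G$ and $G'$, with factors $U$ and $U'$. The following are equivalent.
\begin{enumerate}
\item The $\forall\exists$-type of $u$ in $G$ equals the $\forall\exists$-type of $u'$ in $G'$.
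\item Some fusion equivalence $G\to G'$ sends $u$ to $u'$ and maps $U$ isomorphically onto $U'$.
\end{enumerate}
\end{te}

For empty tuples, this is a new form of Andr\'e's classification of virtually free groups up to $\forall\exists$-equivalence \cite{And19a}. The special case of $\forall\exists$-elementary subgroups is described in \cite{And19b}.

\subsection*{The number of orbits}
Our proof of Theorem \ref{types} gives an explicit version of the main theorem of \cite{And18}. Write $\Out_G(C)$ for the image of $N_G(C)$ in $\Out(C)$.

\begin{te}\label{bound}
Let $G$ be a virtually free group with first Betti number $b$, with $p$ conjugacy classes of maximal finite subgroups, and with at most $\Lambda\geq 1$ conjugacy classes of large subgroups. Let $a\geq 1$ be an upper bound for $|\Out_G(C)|$, where $C$ runs over the finite subgroups that are large or have an infinite virtually cyclic normalizer. Then
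\[\nu(G)\leq \nu_{\forall\exists}(G)\leq \binom{b+\Lambda-1}{b}\,a^{\,b+p}.\]
\end{te}

For groups whose finite subgroups have bounded order, this is at most exponential in $b+p$, and exponential growth of $\nu_{\forall\exists}$ does occur (Remark \ref{growth}). The theorem also shows that free products of finite groups and copies of $\Z$ are homogeneous. When finite-by-cyclic factors are allowed, we obtain a criterion for homogeneity with respect to all formulas.

\begin{te}\label{products}
Let $G=N_1\ast\cdots\ast N_m\ast H$ with $m\geq 1$. Here $N_i=C_i\rtimes_{\alpha_i}\Z$, with $C_i$ finite and non-trivial and $\alpha_i\in\Out(C_i)$, and $H$ is a possibly trivial free product of finitely many finite groups and copies of $\Z$. Let $n_i$ be the number of sets $\{\beta,\beta^{-1}\}$ such that $\beta$ generates $\langle\alpha_i\rangle$ and $C_i\rtimes_\beta\Z$ is isomorphic to one of $N_1,\dots,N_m$. Then
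\[\max_i n_i\leq \nu(G)\leq\nu_{\forall\exists}(G)\leq n_1\cdots n_m.\]
In particular, $G$ is homogeneous if and only if every $n_i$ equals $1$.
\end{te}

\subsection*{Full types}
One would like Theorem \ref{types} to hold with full types in place of $\forall\exists$-types. \emph{We do not prove this.} For empty tuples, it is Andr\'e's conjecture that $\forall\exists$-equivalent virtually free groups are elementarily equivalent \cite{And19a}. Our argument reduces it to showing that two modifications of a single edge, those of Theorem \ref{legal} and Proposition \ref{stretch}, preserve the full types of tuples in the vertex groups. Theorems \ref{values}, \ref{bound} and \ref{products} do concern full types, and do not depend on this conjecture.

\subsection*{Strategy}
The lower bounds on $\nu$ come from exchanging elementarily equivalent free factors, using Sela's theorem on free products \cite{Sel10}. Similar exchanges are used in \cite{DP19} for torsion-free hyperbolic groups and in \cite{AP25} for direct products.

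The implication $(1)\Rightarrow(2)$ of Theorem \ref{types} is proved in Section \ref{necessity} by adding conditions to the formula of \cite{And18}. For the converse, we write $G$ and $G'$ as graphs of groups with the same vertex groups, and we exchange the edges of one for those of the other, one conjugacy class of edge groups at a time (Section \ref{sufficiency}). The induction on the orders of edge groups, and the distinction between non-elementary and virtually cyclic normalizers, come from \cite{And19a}. In the first case we quote a theorem of that paper. In the second case the result of \cite{And19a} has no parameters, and we give a direct argument on trees that allows them (Section \ref{stretching}). Orbits are counted in Section \ref{counting}.

\section{Preliminaries}

\subsection{First-order logic}
Formulas are in the language of groups and have no parameters. Tuples with the same $\forall\exists$-type also satisfy the same $\exists\forall$-formulas. We write $\equiv$ for elementary equivalence, and $\ad(g)$ for the map $x\mapsto gxg^{-1}$.

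\begin{lemme}\label{transfer}
Suppose that $G\equiv\Gamma$, and that the solutions of a formula $\Theta(x)$ in $\Gamma$ form one $\Aut(\Gamma)$-orbit. Then all solutions of $\Theta$ in $G$ have the same type.
\end{lemme}

\begin{proof}
For each formula $\varphi$, the sentence $\forall x\forall y\,(\Theta(x)\wedge\Theta(y)\wedge\varphi(x)\Rightarrow\varphi(y))$ holds in $\Gamma$, hence in $G$.
\end{proof}

The next theorem is used only in Section \ref{example} and for the lower bound in Theorem \ref{products}. It is not needed for that bound when $G=N_1$.

\begin{te}[Sela {\cite[Theorem 7.1]{Sel10}}]\label{sela}
If $A_1,A_2,B_1,B_2$ are groups with $A_1\equiv A_2$ and $B_1\equiv B_2$, then $A_1\ast B_1\equiv A_2\ast B_2$.
\end{te}

\subsection{Finite subgroups}
We use Bass--Serre theory \cite{Ser80} and the following standard facts about a virtually free group. It has finitely many conjugacy classes of finite subgroups. Each infinite subgroup contains an element of infinite order, and is virtually cyclic or contains $\F_2$. Each element of infinite order lies in a unique maximal virtually cyclic subgroup, which contains its centralizer.

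\begin{lemme}\label{definable}
Fix $K\geq 1$. Among virtually free groups whose finite subgroups have order at most $K$, thinness of a finite subgroup is expressed by a universal formula in its elements, and largeness by an $\exists\forall$-formula.
\end{lemme}

\begin{proof}
Put $e=K!$. Then $x^e=1$ if and only if $x$ has finite order, and $x^e$ centralizes every finite subgroup normalized by $x$. So $C$ is thin if and only if $x^e=1$ for all $x\in N_G(C)$.

If $x_1,x_2$ lie in a virtually cyclic subgroup, then $\langle x_1^e,x_2^e\rangle$ is a central extension of a cyclic group, so it is abelian. Hence $N_G(C)$ is not virtually cyclic if and only if it contains $x_1,x_2$ with $[x_1^e,x_2^e]\neq1$. In that case the centralizer of $\{x_1^e,x_2^e\}$ contains no element of infinite order, so it is finite. The common centralizer of all the $x^e$, $x\in N_G(C)$, is then the largest finite subgroup normalized by $N_G(C)$. It is already the common centralizer of $K+1$ of these elements, including $x_1^e$ and $x_2^e$. Thus $C$ is large if and only if there are $x_1,\dots,x_{K+1}\in N_G(C)$ with $[x_1^e,x_2^e]\neq 1$ such that every element commuting with all the $x_i^e$ lies in $C$.
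\end{proof}

The following is a special case of \cite[Theorem 1.10]{And19a}.

\begin{te}[Andr\'e]\label{legal}
Let $C$ be a large subgroup of a virtually free group $G$, and let $\varepsilon:C\to D$ be an isomorphism induced by conjugation by an element of $G$. Then every tuple of $G$ has the same $\forall\exists$-type in $G$ and in the HNN extension $G\ast_\varepsilon$.
\end{te}

\subsection{Factors}\label{factors}
A group is \emph{one-ended relative to} a subgroup $H$ if it has no non-trivial splitting over a finite group in which $H$ is elliptic. Let $u$ be a tuple generating an infinite subgroup of a virtually free group $G$. Then $G$ splits as a finite graph of groups with finite edge groups, in which one vertex group $U$ contains $u$ and is one-ended relative to $\langle u\rangle$, and the other vertex groups are finite. This group $U$ is the factor of $u$. It is virtually free, and it contains every subgroup that contains $u$ and is one-ended relative to $\langle u\rangle$.

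We need three results from \cite{And18}.

\begin{prop}[Andr\'e]\label{rigidity}
Let $G,u,U$ be as above. Let $u'$ be a tuple of a virtually free group $G'$ such that $u\mapsto u'$ extends to an isomorphism $\langle u\rangle\to\langle u'\rangle$. There are finitely generated subgroups $R_1,\dots,R_l$ of $U$ and a finite set $F\subset U\setminus\{1\}$ with the following properties, where two homomorphisms defined on $U$ are called \emph{related} if their restrictions to each $R_i$ are conjugate.
\begin{itemize}
\item[(a)] Every non-injective homomorphism $U\to G'$ sending $u$ to $u'$ is related to a homomorphism that kills an element of $F$.
\item[(b)] Every homomorphism $U\to G$ related to the inclusion is injective.
\item[(c)] Every injective endomorphism of $U$ fixing $u$ is an automorphism.
\end{itemize}
\end{prop}

The $R_i$ are the non-QH vertex groups of the canonical JSJ splitting of $U$ relative to $\langle u\rangle$, together with representatives of the conjugacy classes of finite subgroups. In \cite{And18}, (a) is Theorem 2.32 with the remark following it, and (c) is Theorem 2.31. Statement (b) is Lemma 4.3 combined with Steps 2 and 3 of the proof of Proposition 4.1; see also \cite[\S3.1]{And19b}.

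\section{An example: involutions of the same type}\label{example}

\begin{prop}
Let $n\geq2$ and $G=(\Z/2\Z\times\F_2)\ast\cdots\ast(\Z/2\Z\times\F_{n+1})$. All involutions of $G$ have the same type, and they form $n$ orbits under $\Aut(G)$.
\end{prop}

\begin{proof}
Every involution is conjugate to the central involution of one of the $n$ factors, whose centralizer is that factor. The factors are pairwise non-isomorphic, so there are $n$ orbits.

Non-abelian free groups are elementarily equivalent \cite{Sel06,KM06}, and direct products preserve elementary equivalence \cite{FV59}. By Theorem \ref{sela}, $G$ is elementarily equivalent to the free product $\Gamma$ of $n$ copies of $\Z/2\Z\times\F_2$. The involutions of $\Gamma$ form one orbit, since automorphisms permute the factors transitively. Apply Lemma \ref{transfer}.
\end{proof}

Here first-order logic fails to see the rank of the normalizer of a large subgroup. It can also fail to see which generator of $\Out_G(C)$ is induced by a generator of $N_G(C)/C\simeq\Z$, as in Theorem \ref{products}.

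\section{From types to fusion}\label{necessity}

We prove the implication $(1)\Rightarrow(2)$ of Theorem \ref{types}. Let $K$ bound the orders of the finite subgroups of $G$ and $G'$. Since $u$ and $u'$ satisfy the same quantifier-free formulas, $u\mapsto u'$ extends to an isomorphism $\langle u\rangle\to\langle u'\rangle$. If these groups are infinite, take $R_i$ and $F$ from Proposition \ref{rigidity}.

Let $\Gamma$ be $G$ or $G'$. Using a finite presentation of $G$, identify homomorphisms $f:G\to\Gamma$ with solutions in $\Gamma$ of a finite system of equations. Consider the following conditions on $f$ and a tuple $z$ of $\Gamma$.
\begin{itemize}
\item[(i)] $f(u)=z$.
\item[(ii)] For $|Q|\leq K$, the map $\Hom(Q,G)/G\to\Hom(Q,\Gamma)/\Gamma$ is injective.
\item[(iii)] The map $f$ sends thin, non-thin and large finite subgroups to thin, non-thin and large subgroups respectively.
\item[(iv)] If $\langle u\rangle$ is infinite, no homomorphism $U\to\Gamma$ related to $f_{|U}$ kills an element of $F$.
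\end{itemize}
Condition (ii) is a finite conjunction of non-conjugacy statements, so it is universal. It makes $f$ injective on finite subgroups. Condition (iii) need only be checked on finitely many subgroups, so it is $\exists\forall$ by Lemma \ref{definable}. Condition (iv) is universal, since $U$ is finitely presented and the $R_i$ are finitely generated. Hence the existence of $f$ satisfying (i)--(iv) is an $\exists\forall$-formula $\mu(z)$.

By Proposition \ref{rigidity}(b), the identity witnesses $\mu(u)$ in $G$. So $\mu(u')$ holds in $G'$, and is witnessed by some $\phi:G\to G'$. The restriction $\phi_{|U}$ is injective, by (ii) if $U$ is finite and by (iv) and Proposition \ref{rigidity}(a) otherwise. By symmetry there is a homomorphism $\psi:G'\to G$ with the analogous properties.

For $|Q|\leq K$, the finite sets $\Hom(Q,G)/G$ and $\Hom(Q,G')/G'$ inject into each other, so $\phi$ induces a bijection between them. The same follows for all finite $Q$, because homomorphisms from $Q$ have images of order at most $K$ and composition with $\phi$ preserves their kernels. In particular $\phi$ and $\psi$ induce bijections between the conjugacy classes of finite subgroups. Both send large classes to large classes, so $G$ and $G'$ have the same number of these, and $\phi(C)$ is large only if $C$ is. Thus $\phi$ is a fusion equivalence.

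If $U$ is finite, then $\phi(U)=\langle u'\rangle=U'$. Otherwise $\phi(U)$ is one-ended relative to $\langle u'\rangle$, so $\phi(U)\subset U'$. Likewise $\psi(U')\subset U$. By Proposition \ref{rigidity}(c), $\phi\circ\psi$ restricts to an automorphism of $U'$. Hence $\phi(U)=U'$.\qed

\section{Stretching a line}\label{stretching}

In this section $C$ is finite, and $G$ is an amalgam $A\ast_CB$ or an HNN extension $\langle A,t\mid t^{-1}ct=\varepsilon(c),\ c\in C\rangle$. Let $S$ be the Bass--Serre tree and $e=[x_0,x_1]$ the base edge, with stabilizer $C$. Thus $x_0$ has stabilizer $A$, and either $x_1$ has stabilizer $B$ or $x_1=tx_0$.

\emph{We assume that $\Fix(C)$ is a line $\ell$}, with consecutive vertices $(x_j)_{j\in\Z}$. Every edge of $\ell$ has stabilizer exactly $C$. So the stabilizer of $\ell$ is $N=N_G(C)$, which acts transitively on the edges of $\ell$ with kernel $C$. From now on a \emph{line} is a translate of $\ell$. Every edge of $S$ lies in exactly one line.

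Fix $\theta\in\Aut(C)$. Let $G'$ be the group obtained by precomposing with $\theta^{-1}$ the attaching map $C\to B$, respectively $\varepsilon$. Call $z\in N$ \emph{$k$-admissible}, for $k\geq1$, if it induces $\theta$ on $C$ and acts on $\ell$ as the translation sending $x_1$ to $x_k$. Such an element defines a homomorphism $\phi_z:G'\to G$. It is the identity on $A$, and it is $\ad(z)$ on $B$, respectively sends the stable letter to $zt$.

\begin{prop}\label{stretch}
Let $\chi$ be an existential formula and $g$ a tuple of $G'$. There is a constant $k_*$ such that, for every prime $k>k_*$ and every $k$-admissible $z$,
\[G\models\chi(\phi_z(g))\quad\Longrightarrow\quad G'\models\chi(g).\]
\end{prop}

We will move a solution into the image of $\phi_z$ by changing lengths along lines. The new lengths are supplied by the next lemma.

\begin{lemme}\label{arith}
Given $D,q,L\geq1$, there is a constant $k_*$ with the following property. For every prime $k>k_*$ and any $q$ pairs $(a_i,a_i')$ of positive integers, there is a function $h:\Z_{>0}\to\Z\setminus\{0\}$ such that
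\[h(kd)=d\ \ (1\leq d\leq D),\qquad h(a_i+a_i')=h(a_i)+h(a_i'),\qquad k\,h(d)\equiv d\ (\mathrm{mod}\ L)\ \ (d\geq1).\]
\end{lemme}

\begin{proof}
Let $X$ consist of $k,2k,\dots,Dk$ and all the $a_i$, $a_i'$, $a_i+a_i'$. Let $M$ be the abelian group with generators $[x]$, $x\in X$, and relations $[dk]=d[k]$ for $d\leq D$ and $[a_i+a_i']=[a_i]+[a_i']$. There is a homomorphism $\sigma:M\to\Z$ with $\sigma([x])=x$. Modulo torsion, $[k]$ is therefore $\delta$ times a primitive element, for some positive divisor $\delta$ of $k$.

Given $D$ and $q$, the pair $(M,[k])$ has finitely many possible isomorphism types. So we can choose $k_*\geq L$ bounding all possible values of $\delta$. For a prime $k>k_*$ we get $\delta=1$, so there is a homomorphism $h_0:M\to\Z$ with $h_0([k])=1$. For an integer $j$ with $jk\equiv1\pmod L$, put
\[h_j=h_0+j(\sigma-kh_0).\]
Then $h_j([k])=1$ and $kh_j\equiv\sigma\pmod L$. Let $x\in X$. If $\sigma([x])=kh_0([x])$, then $h_j([x])=x/k\neq0$. Otherwise $h_j([x])\neq0$ for $j$ large. Take such a $j$ and set $h(x)=h_j([x])$ on $X$. Outside $X$, choose any non-zero values satisfying the congruence.
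\end{proof}

\begin{proof}[Proof of Proposition \ref{stretch}]
Every geodesic between vertices of $S$ is a concatenation of maximal subsegments contained in lines. We call these its \emph{pieces}.

\emph{Step 1: the image of $\phi_z$.} Let $S'$ be the Bass--Serre tree of $G'$, with base edge $[x_0',x_1']$. Map $S'$ to $S$ equivariantly by sending this edge onto $[x_0,x_k]$. The first edge of this segment is $e$ and the last is $ze$. Moreover $\phi_z$ maps the stabilizers of $x_0'$ and $x_1'$ isomorphically onto those of $x_0$ and $x_k=zx_1$. Hence, at each vertex of $S'$, the map induces a bijection between the directions at this vertex and the directions at its image. So it is an embedding. The kernel of $\phi_z$ therefore fixes $x_0'$, and $\phi_z$ is injective.

A segment of length $k$ contained in a line is determined by its first oriented edge. If it starts at the image of a vertex of $S'$, it is thus the image of an edge of $S'$. Now suppose that $y\in G$ and that all pieces of $[x_0,yx_0]$ have length divisible by $k$. Then $yx_0$ is the image of a vertex of $S'$. This vertex is in the orbit of $x_0'$: there is only one orbit in the HNN case, and $x_k\notin Gx_0$ in the amalgam case. Since $A\subset\phi_z(G')$, we conclude that
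\begin{equation}\label{image}
y\in\phi_z(G')\ \text{ whenever all pieces of }[x_0,yx_0]\text{ have length divisible by }k.
\end{equation}

\emph{Step 2: changing lengths.} Choose a normal infinite cyclic subgroup $\langle s\rangle$ of the virtually cyclic group $N$, and let $L$ be the translation length of $s$. An element of $N$ centralizes or inverts $s$ according to whether it preserves or reverses the orientation of $\ell$. So every oriented line carries a well-defined conjugate of $s^{\pm1}$ translating it by $L$ in the positive direction, and this assignment is $G$-equivariant.

Let $f:\Z_{>0}\to\Z\setminus\{0\}$ satisfy $f(d)\equiv d\pmod L$. Consider vertices $x,x'$, and let the pieces of $[x,x']$ have lengths $d_1,\dots,d_r$ in this order. Let $s_i$ be the translation attached to the line of the $i$-th piece, oriented from $x$ towards $x'$. Put
\[w(x,x')=s_1^{(f(d_1)-d_1)/L}\cdots s_r^{(f(d_r)-d_r)/L},\qquad w(x,x)=1.\]
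Then $w(yx,yx')=y\,w(x,x')\,y^{-1}$ for $y\in G$, and $w(x',x)=w(x,x')^{-1}$.

Apply the factors of $w(x,x')$ to $x'$ from right to left. The $i$-th factor slides the end of the $i$-th piece along its line to signed distance $f(d_i)\neq0$ from its start, and carries the rest of the path with it. Consecutive pieces remain in distinct lines, so no backtracking appears. Hence the pieces of $[x,w(x,x')x']$ have lengths $|f(d_1)|,\dots,|f(d_r)|$.

Next take three vertices $x,x',x''$ spanning a tripod with centre $c$. A line contains two edges at $c$, so at most two legs of the tripod leave $c$ along a common line. If two legs do so, let $a,a'$ be the lengths of their first pieces, and call $(a,a')$ the \emph{critical pair} of the tripod. Suppose that there is no critical pair, or that $f(a+a')=f(a)+f(a')$. Then $w(v,v')=w(v,c)w(c,v')$ for any two $v,v'$ of the three vertices, and therefore
\begin{equation}\label{cocycle}
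w(x,x')\,w(x',x'')=w(x,x'').
\end{equation}

Define $\pi:G\to G$ by $\pi(y)=w(x_0,yx_0)\,y$. If $y$ fixes $x_0$ then $\pi(y)=y$, and otherwise $\pi(y)$ moves $x_0$. So $\pi(y)\neq1$ when $y\neq1$. By equivariance,
\[\pi(y_1)\pi(y_2)=w(x_0,y_1x_0)\,w(y_1x_0,y_1y_2x_0)\,y_1y_2.\]
This equals $\pi(y_1y_2)$ as soon as \eqref{cocycle} holds for $(x_0,y_1x_0,y_1y_2x_0)$.

\emph{Step 3: conclusion.} After adding variables, $\chi(g)$ states that one of finitely many systems has a solution. Each system has at most $q$ equations $v_1v_2=v_3$ and some inequations $v\neq1$, where every $v$ or $v_i$ is an unknown, a coordinate $g_i$ of $g$, or $1$. Let $D\geq1$ bound the distances $d_{S'}(x_0',g_ix_0')$, and take $k_*$ from Lemma \ref{arith}. None of $D,q,L$ depends on $z$.

Suppose that $k>k_*$ is prime and that one of the systems has a solution in $G$, with constants $\phi_z(g_i)$. Apply Lemma \ref{arith} to the critical pairs of the tripods given by its equations, and put $f=kh$. By Step 2, $\pi$ preserves the equations and inequations. The pieces of $[x_0,\phi_z(g_i)x_0]$ have lengths $kd$ with $d\leq D$, and $f(kd)=kd$, so $\pi$ fixes the constants. Finally, $\pi$ takes values in $\phi_z(G')$ by \eqref{image}. Applying $\phi_z^{-1}\circ\pi$ gives a solution in $G'$.
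\end{proof}

\section{From fusion to types}\label{sufficiency}

\subsection{Systems of links}
Fix a virtually free group $P_0$ and finite groups $P_1,\dots,P_p$, regarded as pairwise disjoint. A \emph{link} is an isomorphism from a finite subgroup of some $P_i$ to a finite subgroup of some $P_j$. A finite family $\cE$ of links is a graph of groups with vertex groups $P_i$ and one edge per link. We call $\cE$ a \emph{system} if this graph is connected. Its fundamental group $G(\cE)$, based at the vertex $0$, is then virtually free. It contains $P_0$, and a copy of each $P_i$ that is well defined up to conjugation.

Let $[\cE]$ be the groupoid of links generated by the restrictions to finite subgroups of the members of $\cE$ and of the inner automorphisms of the $P_i$. A subgroup fixing two vertices of a tree fixes the path between them. So if $\cE$ is a system, $[\cE]$ consists exactly of the links induced by conjugation in $G(\cE)$.

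A \emph{move} replaces one link $\varepsilon\in\cE$ by a composite $\gamma\varepsilon^{\pm1}\delta$, with $\gamma,\delta\in[\cE\setminus\{\varepsilon\}]$. It does not change $[\cE]$. The links $\gamma$ and $\delta$ are induced by paths in the graph of groups that avoid the edge $\varepsilon$. Multiplying this edge by these paths is a change of generators of the fundamental groupoid. Hence \emph{a move does not change $G(\cE)$, up to an isomorphism that is the identity on $P_0$ and a conjugation on each $P_i$}.

For two systems, write $\cE\approx\cE'$ if, for every $i$, every tuple of $P_i$ has the same $\forall\exists$-type in $G(\cE)$ and in $G(\cE')$.

\subsection{The links of one class}\label{normalform}
Let $\cE$ be a system. A \emph{class} is an isomorphism class $\cK$ of objects of $[\cE]$. Classes correspond to the conjugacy classes of finite subgroups of $G(\cE)$, so we can speak of thin and large classes. Let $\cE_\cK$ be the family of links of $\cE$ with domain in $\cK$, and put $\cA=\cE\setminus\cE_\cK$.

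A link of $\cE$ can only be restricted to a member of $\cK$ if it belongs to $\cE_\cK$ or its domain has larger order. So the restriction of $[\cA]$ to $\cK$ is generated by the inner automorphisms of the $P_i$ and by the restrictions of those elements of $[\cE]$ whose domain has larger order. In particular,
\begin{equation}\label{depends}
\text{the restriction of $[\cA]$ to $\cK$ depends only on $[\cE]$.}
\end{equation}

Choose representatives $C_1,\dots,C_n$ of the $[\cA]$-isomorphism classes in $\cK$. After moves, each link of $\cE_\cK$ joins two of the $C_i$, and these links form a connected graph on $\{1,\dots,n\}$. Sliding along a spanning tree, by further moves, brings $\cE_\cK$ to the \emph{normal form}
\[\beta_i:C_1\to C_i\quad(2\leq i\leq n),\qquad \lambda_1,\dots,\lambda_r:C_1\to C_1.\]
Any of the representatives may be chosen as the centre $C_1$. Let $M_i$ be the normalizer of $C_i$ in the fundamental group of the component of $\cA$ that contains it. Write $C=C_1$ and $N=N_{G(\cE)}(C)$.

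Let $T$ be the Bass--Serre tree of $G(\cE)$ with the edges of $\cA$ collapsed. Its edge stabilizers are conjugates of $C$, so every edge of $\Fix(C)\subset T$ has stabilizer $C$. The $N$-orbits of edges of $\Fix(C)$ correspond to the links of $\cE_\cK$. Its $N$-orbits of vertices correspond to the conjugacy classes, within the vertex groups of $T$, of conjugates of $C$, that is, to $C_1,\dots,C_n$. Thus $N$ is the fundamental group of a graph of groups with vertex groups $M_i$ and edges $\beta_i,\lambda_j$, and
\begin{equation}\label{freeproduct}
N/C\simeq M_1/C_1\ast\cdots\ast M_n/C_n\ast\F_r.
\end{equation}

\begin{lemme}\label{cases}
If $\cK$ is not large, then up to renumbering the $C_i$ one of the following holds.
\begin{itemize}
\item[(I)] $r=0$, and $M_i=C_i$ for $i\geq2$.
\item[(II)] $r=1$, and $M_i=C_i$ for all $i$.
\item[(III)] $r=0$, $[M_1:C_1]=[M_2:C_2]=2$, and $M_i=C_i$ for $i\geq3$.
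\end{itemize}
In cases (II) and (III), $N$ is infinite virtually cyclic, and every finite subgroup of $G(\cE)$ normalized by $N$ lies in $C$.
\end{lemme}

\begin{proof}
Suppose that (I) fails for every numbering. Then $N$ contains an element acting hyperbolically on $T$, whose axis lies in $\Fix(C)$. A finite subgroup normalized by $N$ has a non-empty $N$-invariant fixed tree. This tree contains the axis, so the subgroup lies in $C$. As $C$ is not large, $N$ is virtually cyclic. By \eqref{freeproduct}, this leaves only (II) and (III).
\end{proof}

\begin{prop}\label{oneclass}
Let $\cE$ and $\cE'$ be systems with $[\cE]=[\cE']$ that differ only in the links of one class $\cK$. Suppose that $\cK$ is thin (respectively large) in $G(\cE)$ if and only if it is so in $G(\cE')$. Then $\cE\approx\cE'$. If $\cK$ is not large, then also $|\cE_\cK|=|\cE'_\cK|$.
\end{prop}

\begin{proof}
Suppose first that $\cK$ is large. Add the links of $\cE'_\cK$ to $\cE$ one at a time. Each of them is induced by a conjugation, so Theorem \ref{legal} applies, and $\cK$ stays large by Lemma \ref{definable}. Hence $\cE\approx\cE\sqcup\cE'_\cK$. By symmetry $\cE'\approx\cE'\sqcup\cE_\cK$, which is the same system.

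Now suppose that $\cK$ is not large. The groups $M_i$ are the same for both systems. They determine the case of Lemma \ref{cases}, unless $M_i=C_i$ for all $i$, and then thinness decides between (I) and (II). So both systems are in the same case, and $|\cE_\cK|=|\cE'_\cK|$. Put both in normal form with the same numbering. Each $\beta_i'$ is $\beta_i$ precomposed with an automorphism of $C$ belonging to $[\cE]$.

In case (I) we have $N=M_1$, so these automorphisms belong to $[\cA]$. Hence $\cE$ and $\cE'$ differ by moves.

In case (II) put $(\varepsilon,\varepsilon')=(\lambda_1,\lambda_1')$, and in case (III) put $(\varepsilon,\varepsilon')=(\beta_2,\beta_2')$. By the description of the normalizer in $G(\cE')$, all automorphisms of $C$ in $[\cE]=[\cE']$ belong to $[\cA\cup\{\varepsilon'\}]$. After moves, we may thus assume that $\cE'$ is obtained from $\cE$ by replacing $\varepsilon$ with $\varepsilon'$.

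Consider the one-edge splitting of $G=G(\cE)$ given by $\varepsilon$. In its tree $\Fix(C)$ is a line, and we use the notation of Section \ref{stretching}. Write $\varepsilon'=\varepsilon\circ\ad(z_0^{-1})_{|C}$ with $z_0\in N$. If $z_0$ reverses $\ell$, we are in case (III), and we multiply $z_0$ on the right by a reflection fixing $x_1$. This composes $\varepsilon'$ with an automorphism induced by $M_2$, so it is a move. Thus we may assume that $z_0$ is a translation, with $z_0x_1=x_{k_0}$ for some $k_0\in\Z$. Then $G(\cE')$ is the group $G'$ of Section \ref{stretching} for $\theta=\ad(z_0)_{|C}$.

Let $\tau\in N$ translate $\ell$ in the positive direction by the least possible amount $d$. So $d=1$ in case (II) and $d=2$ in case (III). Let $o$ be the order of the image $\bar\tau$ of $\tau$ in $\Out(C)$. We claim that $k_0$ is prime to $do$.

In case (II), the images of $\varepsilon$ and $\varepsilon'$ in $\Out(C)$ are $\bar\tau^{-1}$ and $\bar\tau^{-k_0}$. Each generates $\Out_G(C)$, because $[\cE]=[\cE']$. This gives the claim.

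In case (III), $k_0$ is odd. The automorphisms of $C$ in $[\cE']$ are induced by the subgroup generated by the stabilizers of $x_0$ and $x_{k_0}$ in $N$. This subgroup contains $C\langle\tau^{k_0}\rangle$ with index $2$. So $\langle\bar\tau^{k_0}\rangle$ has index at most $2$ in $\Out_G(C)$, hence in $\langle\bar\tau\rangle$. The latter index is $\gcd(k_0,o)$, which is odd, so it equals $1$. The claim follows.

Some element of $\tau^oC$ centralizes $C$. Multiplying $z_0$ by its powers gives $k$-admissible elements for all positive $k\equiv k_0\pmod{do}$. By Dirichlet's theorem, these $k$ include arbitrarily large primes.

Let $v$ be a tuple of some $P_i$, and suppose that $G'\models\exists x\,\neg\chi(v,x)$ with $\chi$ existential. Choose a witness $g$. By Proposition \ref{stretch}, there is an admissible $z$ with $G\models\neg\chi(\phi_z(v),\phi_z(g))$. Since $\phi_z$ is a conjugation on $P_i$, we get $G\models\exists x\,\neg\chi(v,x)$. So every $\exists\forall$-formula true of $v$ in $G(\cE')$ is true of $v$ in $G(\cE)$. Exchanging the two systems gives the converse.
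\end{proof}

\subsection{All classes}

\begin{prop}\label{allclasses}
Let $\cE$ and $\cE'$ be systems with $[\cE]=[\cE']$, with the same thin classes and the same large classes. Then $\cE\approx\cE'$, and $|\cE_\cK|=|\cE'_\cK|$ for every class $\cK$ that is not large.
\end{prop}

\begin{proof}
List the classes as $\cK_1,\dots,\cK_s$ so that the orders of their members do not increase. Put
\[\cE^j=\cE'_{\cK_1}\sqcup\cdots\sqcup\cE'_{\cK_j}\sqcup\cE_{\cK_{j+1}}\sqcup\cdots\sqcup\cE_{\cK_s}.\]
A link of $\cE_{\cK_i}$ belongs to $[\cE']$, and any expression of it involves only links of $\cE'_{\cK_1},\dots,\cE'_{\cK_i}$. Hence $[\cE^j]=[\cE]$ for all $j$. In particular $\cE^j$ is connected, as one sees by looking at the trivial subgroups of the $P_i$.

Assume inductively that $\cE^{j-1}\approx\cE$, and let $C\in\cK_j$. By Lemma \ref{definable}, $C$ is thin or large in $G(\cE^{j-1})$ exactly when it is so in $G(\cE)$.

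Let $H$ be the fundamental group of the component of $\cE'_{\cK_1}\sqcup\cdots\sqcup\cE'_{\cK_j}$ containing $C$. In both $G(\cE^j)$ and $G(\cE')$, it is a vertex group of a splitting whose edge groups contain no conjugate of $C$. So $C$ fixes a single vertex of the corresponding tree. It follows that $H$ contains the normalizer of $C$, and also every finite subgroup normalized by $C$. Thinness and largeness of $C$ can therefore be read in $H$, and they agree in $G(\cE^j)$ and $G(\cE')$.

By the hypothesis, Proposition \ref{oneclass} now applies to $\cE^{j-1}$ and $\cE^j$. Since $\cE^0=\cE$ and $\cE^s=\cE'$, the result follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{types}}

\begin{lemme}\label{systems}
Let $u$ be a tuple of a virtually free group $G$, and let $P_0=U$ be its factor. Let $P_1,\dots,P_p$ represent the conjugacy classes of maximal finite subgroups of $G$ that are not conjugate into $U$.
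\begin{itemize}
\item[(a)] There are a system $\cE$ and an isomorphism $G(\cE)\to G$ that is the identity on $P_0$ and a conjugation on each $P_i$.
\item[(b)] Let $\phi:G\to G'$ be as in Theorem \ref{types}(2). There is a system $\cE'$ on the same groups $P_i$, with $[\cE']=[\cE]$ and with the same thin and large classes as $\cE$, and there is an isomorphism $G(\cE')\to G'$ sending $u$ to $u'$.
\end{itemize}
\end{lemme}

\begin{proof}
(a) Split $G$ over finite groups, with a base vertex carrying $U$ and all other vertex groups finite. (If $U$ is finite, attach a leaf with group $U$ to a graph of finite groups.) Collapse any edge that is not a loop and whose group equals the group of an endpoint other than the base vertex, and repeat as long as possible. For each remaining vertex $v$ other than the base vertex, $G_v$ fixes only vertices in the orbit of $v$. So these groups $G_v$ are maximal finite subgroups, pairwise non-conjugate and not conjugate into $U$. Since every finite subgroup is conjugate into a vertex group, they are the $P_i$ up to conjugation.

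(b) Let $D\leq G$ be finite, and let $R\leq G$ be a subgroup on which $\phi$ is injective. If $\phi(D)$ is conjugate into $\phi(R)$, then $D$ is conjugate into $R$, by injectivity on $\Hom(D,G)/G$. Also, every finite subgroup of $G'$ is conjugate to some $\phi(D)$. Hence $\phi(P_1),\dots,\phi(P_p)$ represent the maximal finite subgroups of $G'$ not conjugate into $U'=\phi(U)$. Apply (a) to $(G',u')$ and transport the resulting system to the $P_i$ by $\phi$. The two conditions defining a fusion equivalence give $[\cE']=[\cE]$ and the statement on thin and large classes.
\end{proof}

Assume condition (2) of Theorem \ref{types}. By Lemma \ref{systems} and Proposition \ref{allclasses}, the tuple $u$ of $P_0$ has the same $\forall\exists$-type in $G(\cE)$ and in $G(\cE')$. This is condition (1).\qed

\section{Counting the orbits}\label{counting}

\subsection{Proof of Theorem \ref{bound}}\label{count}
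Fix a tuple $u$ of $G$, with factor $U$ and system $\cE$ as in Lemma \ref{systems}. Let $u'$ be a tuple of $G$ with the same $\forall\exists$-type. Theorem \ref{types} and Lemma \ref{systems} give a system $\cE'$, with $[\cE']=[\cE]$ and the same thin and large classes, such that $(G(\cE'),u)\simeq(G,u')$. If the systems of two such tuples differ by moves, the tuples lie in the same $\Aut(G)$-orbit. So it suffices to count the possible $\cE'$ up to moves.

The edge groups are finite, and so are all vertex groups except possibly $U$. Hence the graphs of $\cE$ and $\cE'$ both have first Betti number $b-b_1(U)$. They have the same number of vertices, at most $p+1$. Therefore $|\cE'|=|\cE|\leq b+p$.

By \eqref{depends}, we can put all the $\cE'$ in normal form, for every class, with the same representatives $C_1,\dots,C_n$ as for $\cE$. Let $r_\cK$ be the number of loops $\lambda_j$ in the class $\cK$. By Proposition \ref{allclasses}, $r_\cK$ is the same for $\cE'$ as for $\cE$ when $\cK$ is not large. So the sum of the $r_\cK$ over the large classes is also the same, and it is at most $b$. This leaves at most $\binom{b+\Lambda-1}{b}$ possibilities for the family $(r_\cK)$.

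Suppose that $\cK$ is in case (I) for $\cE$. Then every automorphism of $C_1$ in $[\cE]$ belongs to $[\cE\setminus\cE_\cK]$, hence to $[\cE'\setminus\cE'_\cK]$ by \eqref{depends}. So moves turn $\cE'_\cK$ into $\cE_\cK$.

Every other class is large or has an infinite virtually cyclic normalizer, by Lemma \ref{cases}. Precomposing a link with an inner automorphism of $C_1$ is a move. Up to such moves, each link of $\cE'_\cK$ has at most $|\Out_G(C_1)|\leq a$ possible values. There are at most $b+p$ links in all, which gives the bound.\qed

\subsection{Proof of Theorem \ref{products}}
Let $t_i$ generate the subgroup $\Z$ of $N_i$. A non-trivial finite subgroup of $G$ is conjugate into a free factor $N_i$ or into a finite free factor of $H$, and its normalizer is conjugated into the same factor.

\emph{The upper bound.} We refine the count of \S\ref{count}. Only the trivial class can be large. If it is, its number of loops is determined and its links involve no choice. Classes in case (I) for $\cE$ involve no choice either.

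Let $\cK$ be one of the remaining classes. By the last sentence of Lemma \ref{cases}, it is the class of one of the groups $C_i$ of the theorem. Since $N_i/C_i\simeq\Z$, it is in case (II) for $\cE$. It is then in case (II) for $\cE'$ too, because $r_\cK=1$ for both. The loop $\lambda'$ of $\cE'_\cK$ gives a generator $\beta$ of $\Out_G(C_i)=\langle\alpha_i\rangle$, and the normalizer of $C_i$ in $G(\cE')$ is $C_i\rtimes_\beta\Z$. As $G(\cE')\simeq G$, the last sentence of Lemma \ref{cases} shows that this normalizer is isomorphic to some $N_j$.

The other links of $\cE'_\cK$ can be made equal to those of $\cE_\cK$ by moves, since $\beta$ generates $\Out_G(C_i)$. Inverting $\lambda'$ or changing it by an inner automorphism is also a move. So $\cK$ contributes at most $n_i$ possibilities, and $\nu_{\forall\exists}(G)\leq n_1\cdots n_m$.

\emph{The lower bound.} Fix $i$, and view maps $x:C_i\to G$ as tuples indexed by $C_i$. Let $K$ bound the orders of the finite subgroups of $G$. Let $\Theta(x)$ be a formula expressing that
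\begin{itemize}
\item[$\bullet$] $x$ is an injective homomorphism, and its image is not properly contained in a subgroup of order at most $K$;
\item[$\bullet$] the normalizer of the image contains an element $y$ with $y^{K!}\neq1$;
\item[$\bullet$] this normalizer induces, through $x$, exactly the subgroup $\langle\alpha_i\rangle$ of $\Out(C_i)$.
\end{itemize}
For each $\beta$ counted by $n_i$, an isomorphism $C_i\rtimes_\beta\Z\to N_j$ restricts to a solution $x_\beta$ of $\Theta$ in $G$. The set $\{\beta,\beta^{-1}\}$ is recovered from $x_\beta$ as the outer action of the two generators of $N_G(x_\beta(C_i))/x_\beta(C_i)\simeq\Z$. So these solutions represent $n_i$ distinct orbits. It remains to show that they have the same type.

Let $\widehat N_j=C_j\rtimes\widehat\Z$ be the profinite completion of $N_j$. By Oger \cite{Oge88}, a finitely generated abelian-by-finite group is elementarily equivalent to its profinite completion. By Theorem \ref{sela}, $G$ is thus elementarily equivalent to the abstract free product
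\[\Gamma=\widehat N_1\ast\cdots\ast\widehat N_m\ast H.\]
Let $x$ be a solution of $\Theta$ in $\Gamma$. After conjugation, its image is some $C_j$, whose normalizer is $\widehat N_j$. The isomorphism $x$ carries $\alpha_i$ to $\alpha_j^k$, for some $k$ prime to the order $o$ of $\alpha_j$. Choose a unit $\kappa\in\widehat\Z$ with $\kappa\equiv k\pmod o$. Some element $\tau\in C_jt_j^\kappa$ then satisfies $\tau\,x(c)\,\tau^{-1}=x(t_ict_i^{-1})$ for all $c\in C_i$.

Hence $x$ extends to a continuous homomorphism $\widehat N_i\to\widehat N_j$ sending $t_i$ to $\tau$. It is an isomorphism because $\kappa$ is a unit. It extends in turn to an automorphism of $\Gamma$, which exchanges the two factors if $j\neq i$. So every solution of $\Theta$ in $\Gamma$ is in the orbit of the inclusion $C_i\to\Gamma$. By Lemma \ref{transfer}, the $x_\beta$ have the same type in $G$.\qed

\subsection{Proof of Theorem \ref{values}}
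Let $C$ be the additive group of $\mathbb{F}_{3^n}$, and let $\omega$ generate its multiplicative group. The group $G=(C\rtimes_\omega\Z)\ast\Z/2\Z$ is virtually free and non-elementary. By Theorem \ref{products} with $m=1$, we have $\nu(G)=n_1$.

The group $C\rtimes_{\omega^k}\Z$ is isomorphic to $C\rtimes_\omega\Z$ if and only if $\omega^k$ is conjugate to $\omega^{\pm1}$ in $\mathrm{GL}_n(\mathbb{F}_3)$. This means that $\omega^k$ has the same minimal polynomial as $\omega^{\pm1}$, that is, $k\equiv\pm3^j\pmod{3^n-1}$ for some $0\leq j<n$. For $0\leq i<j<n$ we have $0<3^j\pm3^i<3^n-1$. So the $n$ sets $\{\omega^{3^j},\omega^{-3^j}\}$ are distinct, and $n_1=n$.\qed

\begin{rque}\label{growth}
If the finite subgroups of $G$ have order at most $K$, one can take $a=K!$ and $\Lambda=2^Kp$ in Theorem \ref{bound}. Thus $\nu_{\forall\exists}(G)\leq c^{\,b+p}$, where $c$ depends only on $K$.

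This order of growth cannot be improved. Let $G$ be the free product of $m\geq2$ copies of $\mathbb{F}_9\rtimes_\omega\Z$, so that $b=p=m$. Let $u$ enumerate the $m$ copies of $\mathbb{F}_9$; its factor is their free product. On each free factor, choose either the identity or the map $(c,k)\mapsto(c^3,3k)$. This gives $2^m$ endomorphisms of $G$. Each is surjective, hence bijective, on the finite sets $\Hom(Q,G)/G$. No subgroup is thin and only the trivial one is large, so they are fusion equivalences. They map the factor of $u$ isomorphically onto itself, so by Theorem \ref{types} the $2^m$ images of $u$ have the same $\forall\exists$-type. These images lie in distinct orbits, because $\omega^3\neq\omega^{\pm1}$. Hence $\nu_{\forall\exists}(G)\geq2^m$.
\end{rque}

\begin{thebibliography}{And19a}

\bibitem[And18]{And18} S.~Andr\'e. Virtually free groups are almost homogeneous. arXiv:1810.11200. Numbering refers to the version of October 2018.

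\bibitem[And19a]{And19a} S.~Andr\'e. On Tarski's problem for virtually free groups. arXiv:1910.08464, 2019.

\bibitem[And19b]{And19b} S.~Andr\'e. Elementary subgroups of virtually free groups. arXiv:1912.06388, 2019.

\bibitem[And21]{And21} S.~Andr\'e. Co-Hopfian virtually free groups and elementary equivalence. arXiv:2112.04072, 2021.

\bibitem[AP25]{AP25} S.~Andr\'e and G.~Paolini. Homogeneity in Coxeter groups and split crystallographic groups. arXiv:2504.18354, 2025.

\bibitem[DP19]{DP19} A.~Dente-Byron and C.~Perin. Homogeneity of torsion-free hyperbolic groups. arXiv:1907.03264, 2019.

\bibitem[FV59]{FV59} S.~Feferman and R.~L. Vaught. The first order properties of products of algebraic systems. \emph{Fund. Math.}, 47:57--103, 1959.

\bibitem[KM06]{KM06} O.~Kharlampovich and A.~Myasnikov. Elementary theory of free non-abelian groups. \emph{J. Algebra}, 302(2):451--552, 2006.

\bibitem[Nie03]{Nie03} A.~Nies. Aspects of free groups. \emph{J. Algebra}, 263(1):119--125, 2003.

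\bibitem[Oge88]{Oge88} F.~Oger. Elementary equivalence and profinite completions: a characterization of finitely generated abelian-by-finite groups. \emph{Proc. Amer. Math. Soc.}, 103(4):1041--1048, 1988.

\bibitem[OH11]{OH11} A.~Ould Houcine. Homogeneity and prime models in torsion-free hyperbolic groups. \emph{Confluentes Math.}, 3(1):121--155, 2011.

\bibitem[PS12]{PS12} C.~Perin and R.~Sklinos. Homogeneity in the free group. \emph{Duke Math. J.}, 161(13):2635--2668, 2012.

\bibitem[Sel06]{Sel06} Z.~Sela. Diophantine geometry over groups VI: the elementary theory of a free group. \emph{Geom. Funct. Anal.}, 16(3):707--730, 2006.

\bibitem[Sel10]{Sel10} Z.~Sela. Diophantine geometry over groups X: the elementary theory of free products of groups. Preprint, arXiv:1012.0044, 2010.

\bibitem[Ser80]{Ser80} J.-P. Serre. \emph{Trees}. Springer, 1980.

\end{thebibliography}

\end{document}
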